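# A Short Proof of $L^2$ Boundedness for Singular Integrals Associated to Real-Analytic Functions

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and the theorem for multiplicity one.

Fix $n\ge 2$ and a real-analytic function $b(y)$ near the origin of $\mathbf R^n$, with $b(0)=0$ and $b\not\equiv0$. Write $\delta_0$ for its critical integrability exponent, the supremum of the $\delta$ for which $|b|^{-\delta}$ is integrable near the origin. In [G4], Greenblatt introduced a class of kernels $K(y)$ of size $|b(y)|^{-\delta_0}$ and studied the operators

$$Tf(x)=\int_{\mathbf R^n} f(x-h(y))\,\alpha(x,y)\,K(y)\,dy,\qquad x\in\mathbf R^m. \tag{1.1}$$

Here $h$ is a real-analytic map into $\mathbf R^m$ and $\alpha$ is a Schwartz function on $\mathbf R^m\times\mathbf R^n$. His main theorem says that $T$ is bounded on $L^2$ when $\delta_0$ has multiplicity one. We give a short proof of this theorem from three textbook facts: the Noetherian property of convergent power series, Gronwall's inequality, and van der Corput's lemma. We also reprove the two theorems of [G4] that allow higher multiplicity.

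The kernels are defined in terms of a resolution of singularities of $b$. As in [G4], we fix the following data, supplied by [G1]. A bump function near the origin is written as a finite sum $\sum_q\rho_q$. For each $q$ there is a real-analytic map $\beta_q:U_q\to\mathbf R^n$, defined on an open neighborhood of the origin, such that $\rho_q\circ\beta_q$ agrees almost everywhere with some $\chi_q\in C_c^\infty(U_q)$ with $\chi_q(0)\ne0$. After null sets are removed, $\beta_q$ maps $\{\chi_q\neq0\}$ bijectively onto $\{\rho_q\ne0\}$. On $U_q$ one has

$$b(\beta_q(y))=c_q(y)\,y^{\mu_q},\qquad J_q(y):=|\det D\beta_q(y)|=|c_q'(y)\,y^{e_q}|, \tag{1.2}$$

where $\mu_q,e_q$ are multiindices and $c_q,c'_q$ are real-analytic functions without zeroes. Put

$$a_{ql}=e_{ql}+1-\delta_0\mu_{ql},\qquad 1\le l\le n.$$

Changing variables in $\int|b|^{-\delta}$ shows that every $a_{ql}$ is nonnegative and at least one is zero.

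**Definition 1.1.** The *multiplicity* of $\delta_0$ is $\max_q\#\{l:a_{ql}=0\}$.

**The kernels in the multiplicity one case.**

Fix $C_0>1$ and $\epsilon_0>0$. For each $q$ and each $j\in\mathbf Z^n$, let $k_{q,j}$ be a $C^1$ function supported in
$$\operatorname{supp}\chi_q\cap\{y:2^{-j_l}\le|y_l|\le C_02^{-j_l}\text{ for all }l\}.$$
Assume that

$$|k_{q,j}(y)|,\ |y_l\,\partial_{l}k_{q,j}(y)|\ \le\ C_0\,|y^{\mu_q}|^{-\delta_0}\qquad\text{for all } l, \tag{1.3}$$

$$\Big|\int_{\mathbf R}k_{q,j}(y)J_q(y)\,dy_l\Big|\le C_02^{-\epsilon_0j_l}\qquad\text{whenever } a_{ql}=0. \tag{1.4}$$

The Jacobian in (1.4) is taken in absolute value, as the change of variables and the Riesz transform example in [G4] require.

**Definition 1.2.** Suppose $\delta_0$ has multiplicity one. A *kernel associated to $b$* is a sum $K=\sum_{q,j}\rho_q\cdot(k_{q,j}\circ\beta_q^{-1})$ with $k_{q,j}$ as above. It acts as a distribution by

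$$\langle K,\varphi\rangle=\sum_q\sum_j\int\varphi(\beta_q(y))\,\chi_q(y)\,k_{q,j}(y)\,J_q(y)\,dy. \tag{1.5}$$

The case $H=0$ of Proposition 3.3 below shows that this series converges absolutely and defines a compactly supported distribution.

**Theorem 1.1.** *Suppose $\delta_0$ has multiplicity one. Let $h:V\to\mathbf R^m$ be real-analytic on an open neighborhood $V$ of the origin, and let $K$ be a kernel associated to $b$ with support in $V$. Then there is a constant $C$ such that $\|Tf\|_{L^2(\mathbf R^m)}\le C\|f\|_{L^2(\mathbf R^m)}$ for every Schwartz function $f$.*

This contains Theorem 1.2 of [G4], and the case $h(y)=y$ is Theorem 1.1 there.

The idea of the proof is as follows. In the coordinates $\beta_q$, the kernel fails to be integrable in at most one variable $t$. We freeze the other variables $z$. What remains is a one-dimensional singular oscillatory integral with phase $\phi(t)=\lambda\cdot h(\beta_q(t,z))$, which must be bounded uniformly in $\lambda$ and $z$. These phases can degenerate, and some may be constant. However, they all satisfy one inequality

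$$|\phi^{(N+1)}|\le B\big(|\phi'|+\dots+|\phi^{(N)}|\big). \tag{1.6}$$

This inequality is unaffected by the size of $\phi$ and persists when one zooms in on $t=0$. It allows us to treat $\phi$, at every scale, like a polynomial of degree $N$.

The proof in [G4] first removes the degeneracies by a reduction of dimension and two power substitutions. It then localizes in space and frequency to find a direction of finite type, and appeals to the arguments of [G3] for uniform bounds on singular Radon transforms along plane curves. None of these steps is needed here.

The ingredients of our proof are not new. The summation over scales is the usual proof of the Stein–Wainger bound [SW] for polynomial phases. Vitturi and Wright [VW, Section 4] present that proof and extend it to certain analytic families by comparison with polynomials. The passage from a chain of successive derivatives to a linear differential equation is a device for counting zeroes; see Novikov and Yakovenko [NY]. Finite generation is also the core of Stein and Street's much more general theory of analytic singular Radon transforms [SS]. Related uniform estimates for analytic phases are due to Pan [P] and to Fan, Guo and Pan [FGP]. Uniform derivative bounds along parallel lines are deduced from resolution of singularities in [G5, Theorem 2.1]. Our contribution is to observe that (1.6) alone suffices for Theorem 1.1. None of the results of these papers is assumed.

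## 2. The theorems for arbitrary multiplicity.

The other two theorems of [G4] concern the case $m=n$, $h(y)=y$. They are stated in the original coordinates.

**Definition 2.1.** Write $b(y)=\sum_\gamma b_\gamma y^\gamma$. The *Newton polyhedron* $\mathcal N$ is the convex hull of the sets $\gamma+[0,\infty)^n$ with $b_\gamma\neq0$. The *Newton distance* is $d=\min\{s:(s,\dots,s)\in\mathcal N\}$. For a compact face $F$ of $\mathcal N$, vertices included, put $b_F(y)=\sum_{\gamma\in F}b_\gamma y^\gamma$. Finally, put $b^*(y)=\sum_v|y^v|$, summed over the vertices $v$ of $\mathcal N$.

Suppose that all zeroes of all the $b_F$ in $(\mathbf R\setminus\{0\})^n$ have order less than $d$. Then $\delta_0=1/d$ by [G2], which extends [V]. We use this only to identify the exponent in the conditions below.

Let $K=\sum_{j\in\mathbf Z^n}K_j$, where $K_j$ is supported in $\{y:2^{-j_l}\le|y_l|\le C_12^{-j_l}\text{ for all }l\}$ and is $C^1$ on $\{b\ne0\}$. Assume that for each $l$,

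$$|K_j|\le C_1|b|^{-\delta_0},\qquad |y_l\,\partial_lK_j|\le C_1\,b^*\,|b|^{-1-\delta_0}, \tag{2.1}$$

$$\int_{\mathbf R}K_j(y)\,dy_l=0\quad\text{for almost every value of the other variables.} \tag{2.2}$$

The sum is understood as the distributional limit of $K^L=\sum_{\max_l j_l<L}K_j$ as $L\to\infty$.

**Theorem 2.1.** *Suppose all zeroes of all the $b_F$ in $(\mathbf R\setminus\{0\})^n$ have order less than $d$. There is an $R>0$ such that $T$ is bounded on $L^2(\mathbf R^n)$ whenever the $K_j$ satisfy (2.1)–(2.2) and are supported in $|y|<R$.*

**Theorem 2.2.** *Suppose no $b_F$ vanishes in $(\mathbf R\setminus\{0\})^n$. If, in addition to the hypotheses of Theorem 2.1, the $K_j$ are $C^{n+1}$ and*

$$|y^\gamma\partial^\gamma K_j(y)|\le C_1\,b^*(y)^{-\delta_0}\qquad\text{for }|\gamma|\le n+1, \tag{2.3}$$

*then $T$ is bounded on $L^p(\mathbf R^n)$ for $1<p<\infty$.*

In [G4] both theorems also assume a bound on the number of zeroes of $\partial_lb$ on almost every line parallel to the $l$th axis. That bound holds automatically [G5, Corollary 2.1.1], but our proofs do not count zeroes.

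## 3. Proof of the theorem for multiplicity one.

Write $y=(t,z)\in\mathbf R\times\mathbf R^{n-1}$. We begin with (1.6).

**Lemma 3.1.** *Let $H:\Omega\to\mathbf R^m$ be real-analytic on an open set $\Omega\subset\mathbf R^n$, and let $S\subset\Omega$ be compact. There are $N\ge1$ and $B>0$ such that for all $\lambda\in\mathbf R^m$,*

$$|\lambda\cdot\partial_t^{N+1}H|\le B\sum_{k=1}^N|\lambda\cdot\partial_t^kH|\qquad\text{on }S.$$

**Proof.** The ring $\mathcal O$ of real-analytic germs at a point of $S$ is Noetherian [N, Chapter II]. Hence the increasing chain of submodules of $\mathcal O^m$ generated by $\partial_tH,\dots,\partial_t^kH$, $k=1,2,\dots$, stabilizes. So for some $N$ we have, near that point,

$$\partial_t^{N+1}H=\sum_{k=1}^Nc_k\,\partial_t^kH$$

with scalar real-analytic functions $c_k$. Differentiating in $t$ gives an identity of the same form for every larger $N$, on the same neighborhood. Cover $S$ by finitely many closed balls, each inside such a neighborhood. Use the largest of the resulting $N$ on all of them, and take the inner product with $\lambda$. ∎

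We use van der Corput's lemma in the following form [S2, Chapter VIII, §1.2]. If $\psi$ is smooth and real, $k\ge2$, and $|\psi^{(k)}|\ge\mu>0$ on an interval $I\subset[-1,1]$, then

$$\Big|\int_Ie^{i\psi}u\Big|\le C_k\,\mu^{-1/k}\|u\|_{C^1}. \tag{3.1}$$

**Lemma 3.2.** *Let $\psi$ be smooth and real on $[-1,1]$, with $|\psi^{(N+1)}|\le B\sum_{k=1}^N|\psi^{(k)}|$. Put $A=\sum_{k=1}^N|\psi^{(k)}(0)|$. Then for $u\in C^1[-1,1]$,*

$$\Big|\int_{-1}^1e^{i\psi}u\Big|\le\Big|\int_{-1}^1u\Big|+C\min(A,A^{-1/N})\,\|u\|_{C^1},$$

*where $C$ depends only on $N$ and $B$.*

**Proof.** Let $v=(\psi',\dots,\psi^{(N)})$, measured in the $\ell^1$ norm. Then $|v(0)|=A$ and $|v'|\le(B+1)|v|$. Apply Gronwall's inequality from $0$ to $s$ and from $s$ to $0$. With $\Lambda=e^{B+1}$, this gives

$$A/\Lambda\le|v(s)|\le\Lambda A,\qquad|v'(s)|\le(B+1)\Lambda A\qquad(|s|\le1). \tag{3.2}$$

In particular $|e^{i\psi(s)}-e^{i\psi(0)}|\le\Lambda A$, which proves the lemma when $A\le1$.

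Suppose $A>1$. By (3.2) we can cut $[-1,1]$ into $O_{N,B}(1)$ intervals, on each of which $v$ varies by at most $A/(2N\Lambda)$. At an endpoint of such an interval $I$, some component $\psi^{(k)}$ of $v$ has absolute value at least $A/(N\Lambda)$. Thus $|\psi^{(k)}|\ge A/(2N\Lambda)$ throughout $I$.

If $k\ge2$, then (3.1) bounds the integral over $I$ by $CA^{-1/k}\|u\|_{C^1}$. If $k=1$, one integration by parts gives the same bound, because $|\psi''|\le CA$ by (3.2). Since $A^{-1/k}\le A^{-1/N}$, the lemma follows. ∎

Now fix $q$, drop it from the notation, and put $\kappa_j=k_jJ$. Since $c'$ is smooth and has no zeroes on the compact set $\operatorname{supp}\chi$, (1.2) and (1.3) give

$$|\kappa_j(y)|+\sum_l|y_l\,\partial_l\kappa_j(y)|\le C\prod_{l=1}^n|y_l|^{a_l-1}. \tag{3.3}$$

**Proposition 3.3.** *Suppose at most one $a_l$ is zero, and let $H,\Omega,S$ be as in Lemma 3.1. There is a $C$ such that for all $\lambda\in\mathbf R^m$ and all $g\in C^1(\mathbf R^n)$ supported in $S$,*

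$$\sum_{j\in\mathbf Z^n}\Big|\int e^{i\lambda\cdot H(y)}g(y)\,\kappa_j(y)\,dy\Big|\le C\|g\|_{C^1}.$$

**Proof.** Normalize $\|g\|_{C^1}=1$. The supports of the $\kappa_j$ have bounded overlap, so if every $a_l$ is positive the claim follows by integrating (3.3). Otherwise we may assume $a_1=0$ and $a_2,\dots,a_n>0$. Then

$$w(z)=1+\prod_{l=2}^n|z_l|^{a_l-1},\qquad z=(z_2,\dots,z_n),$$

is locally integrable. This is the only use of the multiplicity hypothesis. For a given $z$, only boundedly many $(j_2,\dots,j_n)$ contribute. It therefore suffices to fix $z$ and $j_2,\dots,j_n$ and prove

$$\sum_{j_1}|I_{j_1}|\le Cw(z),\qquad\text{where } I_{j_1}=\int e^{i\lambda\cdot H(t,z)}(g\kappa_j)(t,z)\,dt, \tag{3.4}$$

with $C$ independent of $\lambda,z,j_2,\dots,j_n$.

Put $r=C_02^{-j_1}$ and $u(s)=r\,(g\kappa_j)(rs,z)$, so that $u$ is supported in $1/C_0\le|s|\le1$. We discard the terms with $u\equiv0$. In the remaining terms $r$ is bounded above, since $S$ is bounded. We have

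$$\|u\|_{C^1}\le Cw(z),\qquad\Big|\int u\Big|\le C(r^{\epsilon_0}+r)\,w(z). \tag{3.5}$$

The first bound follows from (3.3). For the second, write $g(t,z)=g(0,z)+O(|t|)$, and use (1.4) on the first term and (3.3) on the second.

Choose $r_0\in(0,1]$ so that $S'=\{y:\operatorname{dist}(y,S)\le2r_0\}$ lies in $\Omega$. Take $N$ and $B$ from Lemma 3.1 applied to $S'$. There are boundedly many terms with $r>r_0$, and each is $O(w(z))$ by (3.5).

If $r\le r_0$, the segment $[-r,r]\times\{z\}$ meets $S$, so it lies in $S'$. Put $\psi(s)=\lambda\cdot H(rs,z)$. Since $r^{N+1}\le r^k$ for $k\le N$, Lemma 3.1 shows that $\psi$ satisfies the hypothesis of Lemma 3.2. As $I_{j_1}=\int_{-1}^1 e^{i\psi}u$, that lemma and (3.5) give

$$|I_{j_1}|\le Cw(z)\Big(r^{\epsilon_0}+r+\min\big(A(r),A(r)^{-1/N}\big)\Big),\qquad A(r)=\sum_{k=1}^Nr^k\,|\lambda\cdot\partial_t^kH(0,z)|.$$

The terms $r^{\epsilon_0}+r$ are summable in $j_1$. Moreover $A(r/2)\le A(r)/2$. So the minima with $A(r)\le1$ add up to at most $\sum_{k\ge0}2^{-k}$, and those with $A(r)>1$ add up to at most $\sum_{k\ge0}2^{-k/N}$. This proves (3.4). ∎

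**Proof of Theorem 1.1.** Choose $\omega\in C_c^\infty(V)$ equal to $1$ near $\operatorname{supp}K$. By (1.5), $Tf$ is the pointwise limit, as $L\to\infty$, of the sum over $q$ of

$$T_Lf(x)=\sum_{\max_lj_l<L}\int f(x-H(y))\,G(x,y)\,\kappa_j(y)\,dy.$$

Here $H=h\circ\beta$ is real-analytic on $\Omega=\beta^{-1}(V)$, and $G(x,y)=\omega(\beta(y))\,\alpha(x,\beta(y))\,\chi(y)$. By Fatou's lemma it is enough to bound $T_L$ uniformly in $L$.

The function $G$ is Schwartz, and it vanishes unless $y$ lies in the compact subset $S=\operatorname{supp}\chi\cap\beta^{-1}(\operatorname{supp}\omega)$ of $\Omega$. Fourier inversion in $x$ gives

$$G(x,y)=\int e^{ix\cdot\xi}g_\xi(y)\,d\xi,\qquad\operatorname{supp}g_\xi\subset S,\qquad\int\|g_\xi\|_{C^1}\,d\xi<\infty.$$

Thus $T_Lf(x)=\int e^{ix\cdot\xi}\,T_{L,\xi}f(x)\,d\xi$, where $T_{L,\xi}$ is the operator with Fourier multiplier

$$\lambda\longmapsto\sum_{\max_lj_l<L}\int e^{-i\lambda\cdot H(y)}g_\xi(y)\,\kappa_j(y)\,dy.$$

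By Proposition 3.3 this multiplier is bounded by $C\|g_\xi\|_{C^1}$. Plancherel's theorem and Minkowski's inequality complete the proof. ∎

## 4. Proofs of the theorems for arbitrary multiplicity.

Here we keep the outline of [G4]: estimate sublevel sets on dyadic boxes, cut out the zeroes of $b$, and add the Fourier transforms of the pieces. The monomial coordinate changes used there are replaced by a compactness argument, an elementary form of the toric compactification that underlies [V].

For $r\in(0,1]^n$ write $rx=(r_1x_1,\dots,r_nx_n)$ and

$$P_r(x)=b(rx)/b^*(r).$$

Let $D$ be the largest value of $|v|=v_1+\dots+v_n$ over the vertices of $\mathcal N$. Each $\gamma\in\mathcal N$ is a convex combination of vertices plus a vector in $[0,\infty)^n$. The arithmetic-geometric mean inequality therefore gives

$$r^\gamma/b^*(r)\le(\max_lr_l)^{\max(0,\,|\gamma|-D)}\qquad(\gamma\in\mathcal N). \tag{4.1}$$

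Taking $\gamma=(d,\dots,d)$, we get

$$r_1\cdots r_n\le b^*(r)^{1/d}. \tag{4.2}$$

**Lemma 4.1.** *Every sequence $r\to0$ has a subsequence along which $P_r(x)\to c\,b_F(\sigma x)$, with all derivatives, uniformly on compact sets. Here $F$ is a compact face of $\mathcal N$, $c>0$, and $\sigma\in(0,\infty)^n$.*

**Proof.** We have $P_r(x)=\sum_\gamma b_\gamma e^{-\ell_r(\gamma)}x^\gamma$, where $\ell_r(\gamma)=\log(b^*(r)/r^\gamma)$. The function $\ell_r$ is affine, and it is nonnegative on $\mathcal N$ by (4.1). The $b_\gamma$ grow at most exponentially. So by (4.1), the sum of the terms with $|\gamma|>D$ tends to zero, with all derivatives, on compact sets.

Pass to a subsequence along which $\ell_r$ converges in $[0,\infty]$ at each lattice point of $\mathcal N$ with $|\gamma|\le D$. Let $F$ be the set of points of $\mathcal N$ at which $\ell_r$ stays bounded. This set is convex, it is bounded by (4.1), and it is nonempty because $\sum_ve^{-\ell_r(v)}=1$. If it contains an interior point of a segment in $\mathcal N$, then it contains the whole segment, since $\ell_r\ge0$. So $F$ is a compact face.

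The $\ell_r$ converge at the vertices of $F$. Hence they converge on $F$ to an affine function, which we write as $-\log(c\,\sigma^\gamma)$. At the other lattice points of $\mathcal N$ they tend to $\infty$. ∎

Let $Q=\{x:1\le|x_l|\le2\text{ for all }l\}$.

**Lemma 4.2.** *Under the hypothesis on $b$ in Theorem 2.1, there are $\theta>1/d$ and $R,C>0$ such that for all $r\in(0,R]^n$ and $\epsilon>0$,*

$$\|P_r\|_{C^1(Q)}\le C,\qquad|\{x\in Q:|P_r(x)|<\epsilon\}|\le C\epsilon^\theta. \tag{4.3}$$

**Proof.** Choose $\theta>1/d$ so that every integer $k<d$ satisfies $k\le1/\theta$. If the lemma fails, the best constant in (4.3) tends to infinity along some sequence $r\to0$. We may assume that $P_r$ converges as in Lemma 4.1, so the $C^1$ norms stay bounded.

At each point of $Q$, the limit has a nonzero directional derivative $\partial_\nu^k$ of some order $0\le k<d$. Hence $|\partial_\nu^kP_r|\ge\mu>0$ on a fixed ball about that point, for all late terms of the sequence. If $k=0$, the sublevel set misses this ball when $\epsilon\le\mu$.

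If $k\ge1$, we use the one-dimensional estimate $|\{s\in I:|p(s)|<\epsilon\}|\le C_k(\epsilon/\mu)^{1/k}$, valid when $|p^{(k)}|\ge\mu$ on the interval $I$ [CCW, Section 2]. Applied on lines parallel to $\nu$, it shows that the sublevel set has measure $O(\epsilon^{1/k})=O(\epsilon^\theta)$ in the ball for $\epsilon\le1$.

Finitely many balls cover $Q$, and the measure bound is trivial when $\epsilon$ is bounded below. So the best constant stays bounded, a contradiction. ∎

**Proof of Theorem 2.1.** Take $R\le 1$ from Lemma 4.2. For a nonzero piece $K_j$, put

$$r=(2^{-j_1},\dots,2^{-j_n}),\qquad u(x)=r_1\cdots r_n\,K_j(rx).$$

The support of $u$ is covered by boundedly many sets $sQ$, where the $s_l$ are powers of $2$ in $[1,C_1]$ and $rs\in(0,R]^n$. Also $P_r(sx)=P_{rs}(x)\,b^*(rs)/b^*(r)$, and $1\le b^*(rs)/b^*(r)\le C$. So the estimates (4.3) hold with $\operatorname{supp}u$ in place of $Q$, with constants now depending on $C_1$.

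By (2.1) and (4.2),

$$|u|\le C|P_r|^{-\delta_0},\qquad|\nabla u|\le C|P_r|^{-1-\delta_0}.$$

Summing over the sets where $|P_r|\sim2^{-k}\epsilon$, $k\ge0$, and using $\theta>\delta_0$, we get

$$\int_{|P_r|<\epsilon}|u|\le C\epsilon^{\theta-\delta_0}.$$

Since $P_r$ is bounded on $\operatorname{supp}u$, it follows that $\|u\|_1\le C$.

Let $\omega$ be a smooth function with values in $[0,1]$ that vanishes on $[-\frac12,\frac12]$ and equals $1$ outside $(-1,1)$. Then $u\,\omega(P_r/\epsilon)$ is $C^1$, its gradient is $O(\epsilon^{-1-\delta_0})$, and it differs from $u$ by $O(\epsilon^{\theta-\delta_0})$ in $L^1$. Therefore

$$|\widehat u(\xi)|\le C\epsilon^{\theta-\delta_0}+C\epsilon^{-1-\delta_0}|\xi|^{-1}.$$

The choice $\epsilon=|\xi|^{-1/(1+\theta)}$ gives $|\widehat u(\xi)|\le C|\xi|^{-\eta}$, where $\eta=(\theta-\delta_0)/(1+\theta)>0$.

On the other hand, $\widehat u$ has bounded gradient, and by (2.2) it vanishes on each hyperplane $\xi_l=0$. Thus $|\widehat u(\xi)|\le C|\xi_l|$ for every $l$. Taking a geometric mean, we obtain

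$$|\widehat u(\xi)|\le C\prod_{l=1}^n\min(|\xi_l|,|\xi_l|^{-\eta})^{1/n}. \tag{4.4}$$

Since $\widehat{K_j}(\xi)=\widehat u(r\xi)$, the sum $\sum_j|\widehat{K_j}(\xi)|$ is dominated by a product of $n$ two-sided geometric series, and so is bounded uniformly in $\xi$. Hence the $K^L$ converge as tempered distributions, and convolution with $K^L$ is bounded on $L^2$ uniformly in $L$.

It remains to insert $\alpha$. Put $f_{\zeta}(x)=e^{-ix\cdot\zeta}f(x)$. Fourier inversion gives

$$\int f(x-y)\,\alpha(x,y)\,K^L(y)\,dy=\frac1{(2\pi)^{2n}}\iint\widehat\alpha(\xi,\zeta)\,e^{ix\cdot(\xi+\zeta)}\,(K^L*f_\zeta)(x)\,d\xi\,d\zeta. \tag{4.5}$$

As $\widehat\alpha\in L^1$, Minkowski's inequality and Fatou's lemma finish the proof. ∎

**Proof of Theorem 2.2.** This argument is essentially that of [G4]. By (2.3) and (4.2), the functions $u$ are now uniformly bounded in $C^{n+1}$. For $\gamma\in\{0,1\}^n$, the function $\xi^\gamma\partial^\gamma\widehat u$ is, up to sign, the Fourier transform of $\partial^\gamma(x^\gamma u)$. So it is $O(|\xi|^{-1})$ and has bounded gradient. It also vanishes on each hyperplane $\xi_l=0$: if $\gamma_l=1$ because of the factor $\xi_l$, and if $\gamma_l=0$ because $\widehat u$ vanishes there. It therefore satisfies (4.4) with $\eta=1$.

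The operator $\xi^\gamma\partial^\gamma$ commutes with dilations of the coordinates, so summing over $j$ gives

$$|\xi^\gamma\partial^\gamma\widehat{K^L}(\xi)|\le C\qquad\text{for all }\gamma\in\{0,1\}^n.$$

By the Marcinkiewicz multiplier theorem [S1, Chapter IV, Theorem 6′], these bounds imply that convolution with $K^L$ is bounded on $L^p$, $1<p<\infty$, uniformly in $L$. We conclude from (4.5) as before. ∎
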